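\documentclass[a4paper]{article}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wc}{\mathord{\diamond}}
\newcommand{\mk}[1]{\#_{#1}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\qsig}{q_{\mathsf{sig}}}
\DeclareMathOperator{\occ}{\mathsf{Occ}}
\DeclareMathOperator{\var}{\mathsf{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Regularity and Context-Freeness of Erasing Pattern Languages Are Undecidable over Two and Three Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

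\begin{document}
\maketitle

\begin{abstract}
A pattern is a word of terminals and variables, and its erasing language is obtained by replacing the variables with arbitrary, possibly empty, words. Over alphabets with at least four letters, a syntactic criterion of Jain, Ong, and Stephan determines whether this language is regular or context-free. For two and three letters, no criterion has been found. We prove that no effective one exists: both problems are $\Sigma^0_2$-complete, even for patterns with a bounded number of variables. This settles their decidability for every alphabet size. The main tool lets a single pattern simulate a finite union of patterns, in such a way that all unintended substitutions together contribute only a regular language.
\end{abstract}

\section{Introduction}

Pattern languages go back to Angluin~\cite{ang} and, in the erasing variant that we study, to Shinohara~\cite{shi}. They first served as a model for inductive inference, and they reappear wherever words are tested for repeated factors, for instance in word equations, in query languages, and in regular expressions with back-references. A pattern has neither disjunction nor iteration, which makes it one of the simplest devices that can define a non-regular language. This paper asks whether one can tell from a pattern that its language is regular, or context-free, after all.

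\subsubsection*{Patterns and the Chomsky Hierarchy}

A \emph{pattern} is a word like $x\,\ta\,y\,x$, which consists of terminals and variables. It generates the words that arise if each variable is replaced with a terminal word, which has to be the same for all its occurrences. If no variable is repeated, the language is regular. On the other hand, $xx$ generates the copy language, which is not context-free over two or more letters.

Jain, Ong, and Stephan~\cite{jos} showed that for alphabets with at least four letters, a repeated variable can only be harmless for an obvious reason. In particular, regularity and context-freeness coincide and are easy to decide (see Theorem~\ref{thm:jos}). They also showed that their criterion fails for two and three letters. Reidenbach and Schmid~\cite{rs} investigated these two cases and obtained several necessary and several sufficient conditions, but no characterization. To the best of our knowledge, it has remained open whether either property is decidable there.

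The closest undecidability results concern a different problem or a richer model. Inclusion of pattern languages is undecidable, as shown by Jiang, Salomaa, Salomaa, and Yu~\cite{jssy}. This holds for every fixed alphabet with at least two letters~\cite{fr} and for a bounded number of variables~\cite{bf}; see~\cite{jnpww} for a recent overview. Regularity is undecidable for regular expressions with back-references~\cite{fre} and for synchronized intersections of patterns~\cite{tf}. For non-erasing patterns over two letters, its undecidability follows from a recent theorem of Ochem~\cite{och}, by an argument that does not apply to erasing patterns (see Section~\ref{sec:ne}).

The proofs for inclusion build a pattern $\beta$ from a list of subpatterns, each of which detects one kind of error in a computation, and in which variables stand in for terminals. A second pattern supplies words whose shape forces $\beta$ to use one of these subpatterns as intended. We follow this outline as well. But for regularity, there is no second pattern, and we have to account for \emph{all} words of $\beta$. This includes the words that arise if several subpatterns are used at once, or if the stand-ins receive arbitrary words.

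\subsubsection*{Variables as Control States}

Our solution has parallels to two ideas from the work of Freydenberger and Schmid on deterministic regular expressions with back-references~\cite{fs}. The first, which we take up, is to use variables for control, and not for copying. To define all unary regular languages, they keep a state in a list of variables, one of which holds a letter while the others are empty. A plain concatenation of references then acts as a case distinction, as only one of them contributes anything. The second idea is the accepting trap state of their memory automata. Once a back-reference has failed, the input is accepted no matter how it continues.

In~\cite{fs}, a deterministic loop guarantees that exactly one variable is active. A pattern cannot give such a guarantee, since every substitution is allowed. We use a trap in its place. We construct patterns in which each substitution either activates a case correctly, or leaves a trace that a finite automaton can detect. Every word with such a trace is generated, no matter how it continues.

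\subsubsection*{Selectors with Traps}

We call this construction a \emph{selector}. It leads to the following results for alphabets with two or three letters.

\begin{enumerate}
\item Up to regular languages, a single pattern can express that a word contains an instance of one of finitely many given patterns.
\item It is $\Sigma^0_2$-complete whether a pattern language is regular, and whether it is context-free. This holds even if the number of variables and the number of occurrences of terminals are bounded by a constant.
\item Regularity remains $\Sigma^0_2$-hard under the promise that the language is context-free.
\item No computable function bounds the size of a smallest automaton or context-free grammar for a regular pattern language in terms of the length of the pattern.
\end{enumerate}

The first result is the main technical contribution. The others follow by combining it with the method of invalid computations~\cite{har67}. In view of~\cite{jos}, regularity and context-freeness of erasing pattern languages are thus decidable if and only if the size of the alphabet is neither two nor three.

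\subsubsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and recalls what is known for large alphabets and for non-erasing patterns. Selectors are defined and constructed in Section~\ref{sec:selectors}, and Section~\ref{sec:union} uses them to simulate unions. Section~\ref{sec:static} contains the reduction and its consequences. We close with some open questions in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet of \emph{terminals}, and let $X$ be an infinite set of \emph{variables} that is disjoint from $\Sigma$. The empty word is $\eps$, and $|w|_e$ is the number of occurrences of the letter $e$ in $w$. The set $\mathbb{N}$ includes $0$.

\begin{definition}[Patterns]
A \emph{pattern} is a word $\alpha\in(\Sigma\cup X)^*$, and $\var(\alpha)$ is the set of its variables. A \emph{substitution} is a morphism $\sigma\colon(\Sigma\cup X)^*\to\Sigma^*$ that fixes all terminals. The \emph{(erasing) language} of $\alpha$ is $\lang(\alpha):=\{\sigma(\alpha)\mid\sigma\text{ is a substitution}\}$. We let $\occ(\alpha):=\Sigma^*\lang(\alpha)\Sigma^*$, and say that the words in $\occ(\alpha)$ \emph{contain}~$\alpha$.
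\end{definition}

Each occurrence of the symbol $\wc$ stands for a \emph{wildcard}, that is, a variable that occurs nowhere else. All other variables are \emph{named}. If $\alpha$ has no named variables, then $\occ(\alpha)$ is regular. When we specify a substitution that produces a given word, the named variables that we do not mention are erased, and the wildcards cover the remaining parts of the word.

A \emph{system} is a tuple $\Phi=(\varphi_1,\ldots,\varphi_m)$ of patterns, which may share named variables. We write $\sigma(\Phi):=(\sigma(\varphi_1),\ldots,\sigma(\varphi_m))$. A subset of $(\Sigma^*)^m$ is \emph{recognizable} if it is a finite union of products $R_1\times\cdots\times R_m$ of regular languages.

\subsection{The Size of the Alphabet}

Over a single letter, every pattern language is regular, as its set of lengths is a linear set. For large alphabets, call a pattern $\alpha$ \emph{block-regular} if each maximal non-empty factor of $\alpha$ that consists of variables includes a variable that occurs only once in $\alpha$.

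\begin{theorem}[Jain, Ong, Stephan~\cite{jos}; see also~\cite{rs}]\label{thm:jos}
Let $|\Sigma|\geq4$. For every pattern $\alpha$, the following are equivalent: $\lang(\alpha)$ is regular, $\lang(\alpha)$ is context-free, and $\alpha$ is block-regular.
\end{theorem}

None of our hardness proofs relies on this result. We treat the two remaining sizes together. Unless stated otherwise, we assume from now on that
\[
\Sigma=\{\ta,\tb,\tc\}\quad\text{with}\quad\tc\notin\{\ta,\tb\},
\]
where $\ta$ and $\tb$ denote \emph{the same letter} if $|\Sigma|=2$. We let $D:=\Sigma\setminus\{\tc\}$.

\subsection{Erasing and Non-Erasing Patterns}\label{sec:ne}

In Angluin's original definition, variables must be replaced with non-empty words. Under these semantics, regularity is tied to the avoidability of patterns (see~\cite{cas} for this notion). Let $\alpha$ be a pattern without terminals. If $\alpha$ is unavoidable over $\Sigma$, then the non-erasing language of $\wc\,\alpha\,\wc$ is cofinite. Otherwise, its complement is infinite. This complement is not regular, as pumping would produce arbitrarily high powers of a non-empty word, and these contain a non-erasing instance of $\alpha$. Ochem~\cite{och} proved that avoidability over two letters is undecidable (he states this for formulas, which can be translated into patterns, see~\cite{cas}). Hence, so is regularity of non-erasing pattern languages over two letters.

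This argument says nothing about erasing patterns, since $\lang(\wc\,\alpha\,\wc)=\Sigma^*$ for every $\alpha$ without terminals. Our proofs do not use avoidability. They depend on the terminals and on the possibility of erasing.

\section{Selectors with Traps}\label{sec:selectors}

A selector has $n$ \emph{slots}. Each slot has one variable for each letter in a set $\Delta$, and this variable is meant to stand either for its letter or for the empty word.

\begin{definition}[Selector]\label{def:selector}
Let $\emptyset\neq\Delta\subseteq\Sigma$ and $n\geq1$, and let $x_{i,e}$ with $1\leq i\leq n$ and $e\in\Delta$ be distinct variables. A substitution $\sigma$ \emph{switches slot $i$ on} if $\sigma(x_{i,e})=e$ for all $e\in\Delta$, and it \emph{switches slot $i$ off} if $\sigma(x_{i,e})=\eps$ for all $e\in\Delta$.

A \emph{$\Delta$-selector with $n$ slots} consists of a system $\Phi$, two recognizable relations $T$ and $S$, and a tuple $s\in S\setminus T$, such that the following conditions hold.
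\begin{enumerate}
\item[(S1)] Every tuple in $T$ equals $\sigma(\Phi)$ for some $\sigma$ that switches all slots off.
\item[(S2)] For every $i$, every tuple in $S$ equals $\sigma(\Phi)$ for some $\sigma$ that switches slot $i$ on and all other slots off.
\item[(S3)] For every $\sigma$ with $\sigma(\Phi)\notin T$, we have $\sigma(\Phi)\in S$, and $\sigma$ switches at least one slot on.
\end{enumerate}
We call $T$ the \emph{trap} and $s$ the \emph{standard tuple}.
\end{definition}

A substitution need not switch a given slot on or off. Condition~(S3) speaks about all substitutions, and it puts those that switch no slot on into the trap. Condition~(S1) ensures that this does no harm, as trapped tuples can be produced without using any slot.

\subsection{Selecting One Letter}

The following lemma is the only place where we need that $|\Sigma|\leq3$. Its starting point is that over a small alphabet, a factor between two terminals can be shrunk to a unary word. This effect also underlies the examples in~\cite{jos,rs}. We define the regular languages
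\[
P:=\occ(\ta\tc\tb),\qquad
P_0:=\{w\in P\mid |w|_{\tc}\geq2\}\cup\bigcup_{m\neq1}\occ(\ta\tc^m\tb),
\]
where $m$ ranges over $\mathbb{N}$.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $\kappa$ be a word of variables other than $g,g',y,z$, and let
\[
\alpha_\kappa:=\wc\,g\,\wc\;\ta\;\kappa\,g\,g'\,y^2z^3\;\tb\;\wc\,g'\,\wc .
\]
\begin{enumerate}
\item Every word in $P_0$ equals $\sigma(\alpha_\kappa)$ for some $\sigma$ with $\sigma(\kappa)=\eps$.
\item If $\sigma(\alpha_\kappa)\notin P_0$, then $\sigma(\alpha_\kappa)\in P$ and $|\sigma(\kappa)|_{\tc}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, let $w\in P_0$. If $w$ has a factor $\ta\tc^m\tb$ with $m\neq1$, we write $m=2i+3j$ and choose $\sigma(y)=\tc^i$ and $\sigma(z)=\tc^j$. Otherwise, $w$ has a factor $\ta\tc\tb$ and another $\tc$ outside of this factor. We choose $\sigma(g)=\tc$ if that $\tc$ lies to the left, and $\sigma(g')=\tc$ if it lies to the right.

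For the second claim, assume that $w:=\sigma(\alpha_\kappa)$ is not in $P_0$. It has the factor $\ta u\tb$ with $u:=\sigma(\kappa gg'y^2z^3)$. In this factor, consider the first $\tb$ after the initial position, and the nearest letter to its left that is not $\tc$. That letter is either the initial $\ta$, or a letter of $u$ that is neither $\tb$ nor $\tc$. In both cases, it is $\ta$. Hence, $\ta u\tb$ has a factor $\ta\tc^m\tb$. As $w\notin P_0$, we get $m=1$, which implies $w\in P$ and then $|w|_{\tc}=1$. The only $\tc$ of $w$ lies in $u$. Each of $g,g',y,z$ occurs at least twice in $\alpha_\kappa$, so their images do not contain $\tc$. Therefore, $|\sigma(\kappa)|_{\tc}=1$.
\end{proof}

\begin{example}
For $\kappa=\eps$, the conclusion of the second claim cannot hold. Thus, $\lang(\alpha_\eps)=P_0$ is regular, although $\alpha_\eps$ is not block-regular. If we enlarge the alphabet to four letters, the language of the same pattern is not even context-free, by Theorem~\ref{thm:jos}.
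\end{example}

The Gap Lemma places a single $\tc$ in the image of $\kappa$. It remains to trap all other letters in this image.

\begin{lemma}\label{lem:one}
For every $n\geq1$, there is a $\{\tc\}$-selector with $n$ slots.
\end{lemma}

\begin{proof}
Let $K:=x_{1,\tc}\cdots x_{n,\tc}$. For each $e\in D$, we take a new variable $h_e$, and we let $H$ be the concatenation of these variables. The system $\Phi$ has the components
\[
\varphi_0:=\alpha_{KH}
\qquad\text{and}\qquad
\varphi_e:=\wc\,KK\,\wc\,e\,\wc\,h_e\,\wc\quad\text{for each $e\in D$}.
\]
A tuple $(t_0,(t_e)_{e\in D})$ belongs to $T$ if every $t_e$ contains the letter $e$ and, in addition,
\begin{itemize}
\item $t_0\in P_0$, or
\item $t_0\in P$, and $t_e$ contains $e\,\wc\,\tc$ for some $e\in D$.
\end{itemize}
It belongs to $S$ if $t_0\in P$ and every $t_e$ contains $\tc\tc\,\wc\,e$. Both relations are recognizable. The standard tuple is $s:=(\ta\tc\tb,(\tc\tc e)_{e\in D})$. It lies in $S$. It does not lie in $T$, since $\ta\tc\tb\notin P_0$ and $\tc\tc e$ does not contain $e\,\wc\,\tc$.

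\emph{Condition (S1).} If $K$ and $h_e$ are erased, then $\varphi_e$ produces every word that contains $e$. In the first case of the definition of $T$, we apply the first claim of Lemma~\ref{lem:gap}, which erases $K$ and $H$. In the second case, we choose $\sigma(h_e)=\tc$.

\emph{Condition (S2).} We choose $\sigma(x_{i,\tc})=\tc$.

\emph{Condition (S3).} Assume that $\sigma(\Phi)=(t_0,(t_e)_{e\in D})$ is not in $T$. Every $t_e$ contains $e$, since $e$ is a terminal of $\varphi_e$. Hence, $t_0\notin P_0$, and Lemma~\ref{lem:gap} gives $t_0\in P$ and $|\sigma(KH)|_{\tc}=1$. As $t_0\in P$ and the tuple is not in $T$, no $t_e$ contains $e\,\wc\,\tc$. This has two consequences. First, no $\sigma(h_e)$ contains $\tc$, so $|\sigma(K)|_{\tc}=1$. Second, $\sigma(K)$ contains no $e\in D$, since otherwise the factor $\sigma(KK)$ of $t_e$ would contain $e\,\wc\,\tc$. Thus, $\sigma(K)=\tc$. This means that some slot is switched on, and that $\sigma(\Phi)\in S$.
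\end{proof}

\subsection{Selecting All Letters}

Once a variable is known to hold $\tc$, we can use it as a bracket around another variable and test what lies in between. Each test receives a slot of its own, which is switched on to produce the tuples in which the test finds a fault.

\begin{lemma}\label{lem:all}
For every $n\geq1$, there is a $\Sigma$-selector with $n$ slots.
\end{lemma}

\begin{proof}
For $e\in D$, we define the set of patterns
\[
\Theta_e:=\{\,\tc\tc,\ \ \tc\,\wc\,\tc\,\wc\,\tc,\ \ ee\,\wc\,\tc\,\}\cup\{\,f\,\wc\,\tc\mid f\in D\setminus\{e\}\,\}.
\]
For $\theta\in\Theta_e$, let $\theta^\circ$ be the word that remains if all $\tc$ and all wildcards are deleted from $\theta$. We need two observations.
\begin{enumerate}
\item[(a)] If $v\in\Sigma^*$ and $v\neq e$, then $\tc v\tc$ contains some $\theta\in\Theta_e$. Indeed, $v$ is empty, or contains $\tc$, or contains some $f\in D\setminus\{e\}$, or equals $e^j$ with $j\geq2$.
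\item[(b)] For every $\theta\in\Theta_e$, the word $\tc e\tc\,\theta^\circ$ does not contain $\theta$. In the order of the definition, these words are $\tc e\tc$, $\tc e\tc$, $\tc e\tc ee$, and $\tc e\tc f$.
\end{enumerate}

A \emph{guard} is a pair $\gamma=(e,\theta)$ with $e\in D$ and $\theta\in\Theta_e$. By Lemma~\ref{lem:one}, there is a $\{\tc\}$-selector $(\Phi_0,T_0,S_0,s_0)$ whose slot variables are $x_{1,\tc},\ldots,x_{n,\tc}$ and one further variable $k_\gamma$ for each guard $\gamma$. We take new variables $x_{i,e}$ for $1\leq i\leq n$ and $e\in D$. The system $\Phi$ extends $\Phi_0$ by one component
\[
\varphi_\gamma:=\wc\;(x_{1,\tc}\,x_{1,e}\,x_{1,\tc})\cdots(x_{n,\tc}\,x_{n,e}\,x_{n,\tc})\;\wc\;\theta[k_\gamma]\;\wc
\]
for each guard $\gamma=(e,\theta)$, where $\theta[k_\gamma]$ is $\theta$ with every $\tc$ replaced by $k_\gamma$.

We write tuples as $(t,(t_\gamma)_\gamma)$, where $t$ is the part that corresponds to $\Phi_0$. Such a tuple belongs to $T$ if $t_\gamma$ contains $\theta^\circ$ for every guard $\gamma=(e,\theta)$ and, in addition,
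\begin{itemize}
\item $t\in T_0$, or
\item $t\in S_0$, and $t_\gamma$ contains $\theta$ for some guard $\gamma=(e,\theta)$.
\end{itemize}
It belongs to $S$ if $t\in S_0$ and $t_\gamma$ contains $\tc e\tc\,\wc\,\theta^\circ$ for every guard $\gamma=(e,\theta)$. Both relations are recognizable. The standard tuple $s$ extends $s_0$ by the words $\tc e\tc\,\theta^\circ$. It lies in $S$, and by $s_0\notin T_0$ and~(b), it does not lie in $T$.

\emph{Condition (S1).} We erase all $x_{i,e}$ with $e\in D$. If the $x_{i,\tc}$ are erased as well, then $\varphi_\gamma$ produces every word that contains $\theta^\circ$ when $k_\gamma$ is erased, and every word that contains $\theta$ when $k_\gamma$ is mapped to $\tc$. In the first case of the definition of $T$, we use (S1) for $\Phi_0$. In the second case, we use (S2) for $\Phi_0$ and the slot of $k_\gamma$.

\emph{Condition (S2).} We use (S2) for $\Phi_0$ and the slot of $x_{i,\tc}$. For every $e\in D$, we choose $\sigma(x_{i,e})=e$ and erase all $x_{j,e}$ with $j\neq i$.

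\emph{Condition (S3).} Assume that $\sigma(\Phi)=(t,(t_\gamma)_\gamma)$ is not in $T$. Every $t_\gamma$ contains its word $\theta^\circ$, which is a factor of $\varphi_\gamma$. Hence, $t\notin T_0$. By (S3) for $\Phi_0$, we have $t\in S_0$, and some slot variable of $\Phi_0$ is mapped to $\tc$. As $t\in S_0$ and the tuple is not in $T$, no $t_\gamma$ contains its pattern $\theta$. So this variable is none of the $k_\gamma$, and $\sigma(x_{i,\tc})=\tc$ holds for some $i$. Now fix $e\in D$. For every guard $\gamma=(e,\theta)$, the word $\tc\,\sigma(x_{i,e})\,\tc$ is a factor of $t_\gamma$ and thus does not contain $\theta$. By~(a), we get $\sigma(x_{i,e})=e$. Therefore, slot $i$ is switched on, and $\sigma(\Phi)\in S$.
\end{proof}

The system $\Phi$ from this proof can be computed from $n$, and it has $O(n)$ variables. The number of its components, the number of its occurrences of terminals, and the standard tuple do not depend on $n$. Each word of the standard tuple has at most two occurrences of $\tc$.

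\section{Unions of Patterns}\label{sec:union}

We now attach one pattern to each slot, and join all components to a single pattern. For $r\geq2$, we use the marker $\mk{r}:=\ta\tc^r\ta$.

\begin{theorem}[Union Theorem]\label{thm:union}
There are a word $w_0\in\Sigma^*$ and a constant $C$ with the following property. Given patterns $\pi_1,\ldots,\pi_n$ with $n\geq 1$, we can compute a pattern $\beta$ such that for $U:=\occ(\pi_1)\cup\cdots\cup\occ(\pi_n)$,
\begin{enumerate}
\item $\lang(\beta)=R_0\cup R_1U$ for some regular languages $R_0$ and $R_1$,
\item for every word $w$ without the factor $\tc^4$, we have $w_0w\in\lang(\beta)$ if and only if $w\in U$,
\item $\beta$ has at most $C$ occurrences of terminals and at most $Cn+\sum_{i=1}^n|\var(\pi_i)|$ variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\Phi,T,S,s)$ be the $\Sigma$-selector with $n$ slots from Lemma~\ref{lem:all}, with $\Phi=(\varphi_1,\ldots,\varphi_m)$ and $s=(s_1,\ldots,s_m)$. We rename the variables of the $\pi_i$ such that these patterns share no variables with each other or with $\Phi$. Let $\hat\pi_i$ be obtained from $\pi_i$ by replacing every terminal $e$ with $x_{i,e}$, and define
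\[
\psi:=\wc\;\hat\pi_1\cdots\hat\pi_n\;\wc .
\]
We claim that
\begin{equation}\label{eq:relation}
\{(\sigma(\Phi),\sigma(\psi))\mid\sigma\text{ is a substitution}\}=(T\times\Sigma^*)\cup(S\times U).
\end{equation}

For the inclusion from left to right, assume that $\sigma(\Phi)\notin T$. By (S3), we have $\sigma(\Phi)\in S$, and some slot $i$ is switched on. Then $\sigma(\hat\pi_i)=\sigma(\pi_i)$, which implies $\sigma(\psi)\in\occ(\pi_i)$.

For the other inclusion, first let $t\in T$ and $w\in\Sigma^*$. We produce $t$ according to (S1), erase the variables of all $\pi_i$, and map the first wildcard of $\psi$ to $w$ and the last to $\eps$. Next, let $t\in S$ and $w=u\,\tau(\pi_i)\,v$ for a substitution $\tau$. We produce $t$ according to (S2) for slot $i$. We map the variables of $\pi_i$ as $\tau$ does, erase those of all other $\pi_j$, and map the two outer wildcards of $\psi$ to $u$ and $v$. This proves~\eqref{eq:relation}.

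Now define
\[
\beta:=\varphi_1\mk4\cdots\varphi_m\mk4\,\psi
\qquad\text{and}\qquad
w_0:=s_1\mk4\cdots s_m\mk4 .
\]
For a relation $Y\subseteq(\Sigma^*)^m$, let $Y^{\#}:=\{t_1\mk4\cdots t_m\mk4\mid(t_1,\ldots,t_m)\in Y\}$. This language is regular if $Y$ is recognizable. By~\eqref{eq:relation}, we have $\lang(\beta)=T^{\#}\Sigma^*\cup S^{\#}U$, which is the first claim.

If $w\in U$, then $w_0w\in S^{\#}U\subseteq\lang(\beta)$. Conversely, assume that $\sigma(\beta)=w_0w$ and that $w$ has no factor $\tc^4$. No $s_j$ has this factor, and $\mk4$ begins and ends with $\ta$. Hence, $\mk4$ occurs exactly $m$ times in $w_0w$, and these occurrences must come from the $m$ markers in the definition of $\beta$. It follows that $\sigma(\Phi)=s$ and $\sigma(\psi)=w$. As $s\notin T$, equation~\eqref{eq:relation} yields $w\in U$. This is the second claim.

The third claim follows from the remarks after Lemma~\ref{lem:all}, as $\psi$ has no terminals.
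\end{proof}

\section{Regularity and Context-Freeness}\label{sec:static}

Let $W_0,W_1,\ldots$ be a standard enumeration of the recursively enumerable sets. The set of all $N$ for which $W_N$ is finite is $\Sigma^0_2$-complete (see Rogers~\cite{rog}). We reduce it to both problems at once.

\begin{theorem}\label{thm:main}
Let $|\Sigma|\in\{2,3\}$. There is a constant $k$ such that, given $N$, we can compute a pattern $\beta_N$ with at most $k$ variables and at most $k$ occurrences of terminals for which the following holds.
\begin{enumerate}
\item If $W_N$ is finite, then $\lang(\beta_N)$ is regular.
\item If $W_N$ is infinite, then $\lang(\beta_N)$ is not context-free.
\end{enumerate}
\end{theorem}

The proof takes up the next two subsections. The idea is to describe the complement of a set of computations that is finite if and only if $W_N$ is. Each computation ends with ten numbers that can be chosen freely from a range that grows with its length. We treat it as an error if the last five of these repeat the first five. This is a finite condition for each range, but no single grammar can check it for unboundedly large ranges.

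\subsection{Encoding Computations}

Consider a Turing machine that, on input $N$, runs forever and enters a special state once for every element of $W_N$. We apply the step-by-step simulation of Minsky~\cite{min}. It yields a fixed deterministic two-counter machine with a state $\qsig$, and a computable initial configuration for every $N$, such that the run from this configuration is infinite, and it visits $\qsig$ infinitely often if and only if $W_N$ is infinite. Each step depends on the current state and on which counters are zero. It changes the state, and it changes at most one counter by one, without decrementing a counter that is zero. We name the states $11,\ldots,Q-1$.

Fix $N$, and let $q_t$, $i_t$, and $j_t$ be the state and the counter values after $t$ steps. In the manner of Minsky~\cite{min} and Conway~\cite{con}, we represent this configuration by a single number:
\[
M_t:=2^{i_t}3^{j_t}5^t,\qquad n_t:=QM_t+q_t .
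\]
Then $M_{t+1}=5\lambda M_t$ for some $\lambda\in\{1,2,3,\frac12,\frac13\}$, and both $\lambda$ and $q_{t+1}$ are determined by $q_t$ and $M_t\bmod 6$. In particular, $M_{t+1}\geq\frac53M_t$.

Let $\rho$ be the set of all $(n,n')\in\mathbb{N}^2$ that satisfy one of the following conditions.
\begin{itemize}
\item $n=QM+q$ for some $M\geq1$ and some state $q$, and $n'=Q\cdot5\lambda M+q'$, where $\lambda$ and $q'$ are determined by $q$ and $M\bmod6$ as above.
\item $n\equiv\qsig$ and $n'\equiv1\pmod Q$, and $n'\leq2n$.
\item $n\equiv j$ and $n'\equiv j+1\pmod Q$ for some $1\leq j\leq9$, and $n'\leq2n$.
\end{itemize}
A \emph{report} is a finite sequence of numbers that begins with $n_0$, in which every two consecutive entries form a pair in $\rho$, and whose last entry is congruent to $10$ modulo $Q$. Every report has the form
\begin{equation}\label{eq:report}
(n_0,\ldots,n_t,\ Qz_1+1,\ldots,Qz_{10}+10)\qquad\text{with } q_t=\qsig .
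\end{equation}
Its entries are positive and pairwise distinct. For each $t$, there are only finitely many reports of this form. Hence, if $W_N$ is finite, then so is the set of reports. Conversely, if $q_t=\qsig$, then~\eqref{eq:report} is a report for every choice of $z_1,\ldots,z_{10}$ with $M_t\leq z_j<2M_t$, since $n_t$ is at least $QM_t$ and the last ten entries lie between $QM_t$ and $2QM_t$.

We encode a non-empty sequence $(m_0,\ldots,m_l)$ of numbers as the word
\[
\enc{m_0,\ldots,m_l}:=\tc\,\ta^{m_0}\,\tc\,\ta^{m_1}\,\tc\cdots\ta^{m_l}\,\tc .
\]

The relation $\rho$ is definable in Presburger arithmetic. By the theorem of Ginsburg and Spanier~\cite{gs}, its complement $\mathbb{N}^2\setminus\rho$ is therefore a finite union of linear sets
\begin{equation}\label{eq:linear}
\{(p,p')+y_1(p_1,p'_1)+\cdots+y_d(p_d,p'_d)\mid y_1,\ldots,y_d\in\mathbb{N}\}
\end{equation}
with $(p_i,p'_i)\in\mathbb{N}^2\setminus\{(0,0)\}$. By splitting each of these sets according to the residues of the $y_i$ modulo $3$, we may assume that $\max(p_i,p'_i)\geq3$ for all $i$. We fix one such representation, which does not depend on $N$. The \emph{error patterns} are the following.
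\begin{enumerate}
\item[(E1)] $\eps$, \ $\tc$, \ $\ta\,\wc$, \ $\wc\,\ta$, and, if $|\Sigma|=3$, also $\wc\,\tb\,\wc$.
\item[(E2)] $\tc\,\ta^{n_0+1}\,\wc$.
\item[(E3)] $\wc\;\tc\,x^Q\ta^r\,\tc$, for every $r\in\{0,\ldots,Q-1\}\setminus\{10\}$.
\item[(E4)] $\wc\;\tc\,\ta^px_1^{p_1}\cdots x_d^{p_d}\,\tc\,\ta^{p'}x_1^{p'_1}\cdots x_d^{p'_d}\,\tc\;\wc$, for each of the linear sets~\eqref{eq:linear}.
\item[(E5)] $\wc\;\tc\;(x_1^Q\ta^1\tc)\cdots(x_5^Q\ta^5\tc)\;(x_1^Q\ta^6\tc)\cdots(x_5^Q\ta^{10}\tc)$.
\end{enumerate}
Let $E$ be the union of their languages. The error patterns do not detect that the first entry is too small. We deal with this case separately, and define
\[
E':=E\cup\{\tc\ta^j\tc\mid j<n_0\}\Sigma^* .
\]

\begin{lemma}\label{lem:errors}\mbox{}
\begin{enumerate}
\item If a word does not encode a report, then it begins with $\tc\ta^j\tc$ for some $j<n_0$, or it is obtained from one of (E1)--(E4) by a substitution that maps all named variables into $\ta^*$. In particular, it belongs to $E'$.
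\item The encoding of a report~\eqref{eq:report} is not generated by any of (E1)--(E4). It is generated by (E5) if and only if $z_j=z_{j+5}$ for all $1\leq j\leq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word that is not generated by (E1) has the form $\enc{m_0,\ldots,m_l}$. If this sequence is not a report, then $m_0<n_0$, or $m_0>n_0$, or $m_l\not\equiv10\pmod Q$, or $(m_i,m_{i+1})\notin\rho$ for some $i$. The last three cases are covered by (E2), (E3), and (E4), with images in $\ta^*$ for the named variables. This proves the first claim.

Now let $w$ encode a report. Clearly, (E1) and (E2) do not generate $w$. We show that $v\in\ta^*$ holds for every factor $vvv$ of $w$. Otherwise, $v$ begins with $\ta^i\tc$ and ends with $\tc\ta^j$ for some $i,j\geq0$. Then $\tc\ta^{j+i}\tc$ occurs at two different positions of $vvv$, although the entries of the report are pairwise distinct.

Every named variable $x$ of (E3), (E4), or (E5) occurs in a factor $xxx$ of that pattern. Hence, every substitution that produces $w$ maps it into $\ta^*$. Consequently, (E3) could only generate $w$ if the last entry were not congruent to $10$, and (E4) only if two consecutive entries formed a pair outside of $\rho$. For the same reason, (E5) generates $w$ exactly if the last ten entries satisfy $z_j=z_{j+5}$ for all $j$.
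\end{proof}

\subsection{The Reduction}

Let $\ell:=\mk2\,\ta^{n_0}\,\mk3$. We obtain $\beta_N$ by applying Theorem~\ref{thm:union} to the following patterns.
\begin{enumerate}
\item[(P1)] $\ell\,\eta\,\mk2$, for every error pattern $\eta$.
\item[(P2)] $\mk2\,\wc\,\ta^{n_0+1}\,\wc\,\mk3$, and $\mk2\,\wc\,f\,\wc\,\mk3$ for every $f\in\Sigma\setminus\{\ta\}$.
\item[(P3)] $\mk2\;x\,\ta\,\wc\;\mk3\;\tc\,x\,\tc$.
\end{enumerate}
As in that theorem, $U$ is the set of words that contain one of them. The number of these patterns and the number of their variables do not depend on $N$, which gives the constant $k$ of Theorem~\ref{thm:main}. The purpose of (P2) and (P3) is to detect a first entry that is too small, without spending one pattern on each $j<n_0$.

\begin{lemma}\label{lem:regular}
There is a regular language $R$ with $U=R\cup\Sigma^*\,\ell\,E'\,\mk2\,\Sigma^*$. If $W_N$ is finite, then $\lang(\beta_N)$ is regular.
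\end{lemma}

\begin{proof}
Let $R$ be the set of words that contain one of the patterns (P2) or (P3). Every word that is generated by (P3) has the form $\mk2\,u\ta v\,\mk3\,\tc u\tc$. It contains one of the patterns (P2), unless $u\ta v=\ta^i$ for some $i\leq n_0$. Thus, $R$ does not change if we replace (P3) with the finitely many words
\[
\mk2\,\ta^i\,\mk3\,\tc\ta^j\tc\qquad\text{with } j<i\leq n_0,
\]
all of which are generated by (P3). As the patterns (P2) have no named variables, $R$ is regular.

By definition, $U=R\cup\Sigma^*\,\ell\,E\,\mk2\,\Sigma^*$. We may replace $E$ with $E'$ here, because $R$ includes every word with a factor $\ell\,\tc\ta^j\tc$, where $j<n_0$.

If $W_N$ is finite, then $E'$ is cofinite by Lemma~\ref{lem:errors}. Hence, $U$ is regular, and by Theorem~\ref{thm:union}, so is $\lang(\beta_N)$.
\end{proof}

For the other direction, we restrict our attention to words that consist of a report and its markers.

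\begin{lemma}\label{lem:test}
Let $v$ be the encoding of a report. Then $w_0\,\ell\,v\,\mk2\in\lang(\beta_N)$ if and only if $v\in E$.
\end{lemma}

\begin{proof}
Let $w:=\ell\,v\,\mk2$. The entries of a report are positive, and the markers begin and end with $\ta$. Hence, all maximal runs of $\tc$ in $w$ have length one, except for those in the three markers. In particular, $w$ has no factor $\tc^4$. By Theorem~\ref{thm:union}, it suffices to show that $w\in U$ if and only if $v\in E$.

The marker $\mk3$ occurs only once in $w$. The marker $\mk2$ occurs once before it, at a distance of exactly $n_0$ letters $\ta$, and once after it, at the end of $w$. So $w$ contains none of the patterns (P2). If it contained (P3), then $x$ would be mapped to $\ta^j$ with $j<n_0$, and $v$ would begin with $\tc\ta^j\tc$. This is not the case. Finally, $w$ contains $\ell\,\eta\,\mk2$ if and only if $v\in\lang(\eta)$.
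\end{proof}

The next proof is a counting argument in the spirit of the interchange lemma~\cite{orw}.

\begin{lemma}\label{lem:noncf}
If $W_N$ is infinite, then $\lang(\beta_N)$ is not context-free.
\end{lemma}

\begin{proof}
Assume that $\lang(\beta_N)$ is generated by a grammar $G$ in Chomsky normal form. Choose $t$ with $q_t=\qsig$, and let $M:=M_t$ and $I:=\{M,\ldots,2M-1\}$. As $W_N$ is infinite, we can make $M$ arbitrarily large. The constants in the following estimates depend on $N$ and $G$, but not on $t$.

For $z=(z_1,\ldots,z_{10})\in I^{10}$, let $v$ encode the report~\eqref{eq:report}, and let $w(z):=w_0\,\ell\,v\,\mk2$. We can write
\[
w(z)=u\;\tc_0\,\ta^{Qz_1+1}\,\tc_1\,\ta^{Qz_2+2}\,\tc_2\cdots\ta^{Qz_{10}+10}\,\tc_{10}\;\mk2 ,
\]
where $\tc_0,\ldots,\tc_{10}$ are occurrences of $\tc$, which we call \emph{marked}. The word $u$ does not depend on $z$. As $M_0,\ldots,M_t$ grow at least geometrically, $|u|=O(M)$. By Lemmas~\ref{lem:errors} and~\ref{lem:test},
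\begin{equation}\label{eq:copy}
w(z)\in\lang(\beta_N)\quad\text{if and only if}\quad z_j=z_{j+5}\text{ for all }1\leq j\leq5 .
\end{equation}

For each $y\in I^5$, we fix a derivation tree of $w(y,y)$. In this tree, we choose a node whose yield includes at least four marked letters, while the yield of each of its two children includes at most three. The marked letters in its yield are $\tc_i,\ldots,\tc_j$ for some $i$ and $j$ with $3\leq j-i\leq5$. Let $u_1$ be the part of the yield before $\tc_i$, let $u_2$ be the part after $\tc_j$, and let $A$ be the nonterminal of the node. We call $(A,i,j,u_1,u_2)$ the \emph{type} of $y$. Each of $u_1$ and $u_2$ is a suffix of $u$, a prefix of $\mk2$, or a word from $\ta^*$ of length less than $2QM$. Hence, there are $O(M^2)$ types.

Assume that $y$ and $y'$ have the same type $(A,i,j,u_1,u_2)$. In the tree for $y$, we replace the subtree at the chosen node with the corresponding subtree for $y'$. The result is a derivation tree of $w(z)$, where $z$ agrees with $(y',y')$ at the positions $i+1,\ldots,j$, and with $(y,y)$ at all other positions. No two of the positions $i+1,\ldots,j$ differ by $5$. By~\eqref{eq:copy}, the vectors $y$ and $y'$ must therefore agree in the $j-i\geq3$ coordinates that correspond to these positions.

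Thus, at most $M^2$ vectors have any given type. This yields $M^5=|I^5|=O(M^4)$, which is false for large $M$.
\end{proof}

Lemmas~\ref{lem:regular} and~\ref{lem:noncf} together prove Theorem~\ref{thm:main}.

\subsection{Consequences}

We can now state the classification for all alphabet sizes.

\begin{theorem}\label{thm:classification}
Let $\Sigma$ be any finite non-empty alphabet, and consider the problems of deciding for a pattern $\beta$ over $\Sigma$ whether $\lang(\beta)$ is regular, and whether $\lang(\beta)$ is context-free.
\begin{enumerate}
\item If $|\Sigma|\in\{2,3\}$, then both problems are $\Sigma^0_2$-complete, even for patterns with a bounded number of variables and of occurrences of terminals.
\item Otherwise, both problems are decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are given by Theorem~\ref{thm:main}. For the upper bounds, note that $\lang(\beta)$ is regular (or context-free) if and only if there is a finite automaton (or a grammar) that agrees with $\beta$ on all words. Agreement on a given word is decidable, so this is a $\Sigma^0_2$-condition. The second claim is trivial for $|\Sigma|=1$, and it follows from Theorem~\ref{thm:jos} for $|\Sigma|\geq4$.
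\end{proof}

By Theorem~\ref{thm:main}, the lower bound also applies to every class that lies between the regular and the context-free languages, such as the linear or the deterministic context-free languages. Moreover, a standard argument of Hartmanis~\cite{har80} turns it into a statement on succinctness. Here, the size of a grammar is the total length of its rules.

\begin{corollary}
Let $|\Sigma|\in\{2,3\}$.
\begin{enumerate}
\item There is no computable function $f$ such that every regular language $\lang(\beta)$ has a context-free grammar of size at most $f(|\beta|)$. Hence, there is no such bound for finite automata either.
\item Given a pattern and a deterministic finite automaton, it is undecidable whether they define the same language.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $f$ exists. Then $W_N$ is finite if and only if $\lang(\beta_N)$ is generated by one of the grammars of size at most $f(|\beta_N|)$. Up to renaming, these form a finite and computable list. So finiteness of $W_N$ would be a $\Pi^0_1$-condition, which contradicts its $\Sigma^0_2$-completeness. If the problem in the second claim were decidable, we could semi-decide regularity by enumerating all automata, which contradicts Theorem~\ref{thm:classification}.
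\end{proof}

Finally, we show that regularity is not hard merely because context-freeness is.

\begin{proposition}
Let $|\Sigma|\in\{2,3\}$. Given $N$, we can compute a pattern $\beta'_N$ such that $\lang(\beta'_N)$ is always context-free, and it is regular if and only if $W_N$ is finite.
\end{proposition}

\begin{proof}
We construct $\beta'_N$ like $\beta_N$, but omit the error pattern (E5). The proofs of Lemmas~\ref{lem:regular} and~\ref{lem:test} do not use (E5), so both lemmas still hold. In particular, $\lang(\beta'_N)$ is regular if $W_N$ is finite.

By Lemma~\ref{lem:errors}, the set $E'$ now consists of exactly those words that do not encode a report, and it does not change if the named variables only range over $\ta^*$. Under this restriction, (E1)--(E3) generate regular languages. Each pattern (E4) generates $\Sigma^*\tc\,L\,\tc\,\Sigma^*$, where $L$ is defined by the grammar with the rules $A\to\ta^{p_i}A\,\ta^{p'_i}$ for $1\leq i\leq d$ and $A\to\ta^p\tc\ta^{p'}$. Hence, $E'$ is context-free. By Lemma~\ref{lem:regular} and Theorem~\ref{thm:union}, so are $U$ and $\lang(\beta'_N)$.

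Now let $W_N$ be infinite, and assume that a deterministic finite automaton with $m$ states accepts $\lang(\beta'_N)$. Let $v$ encode a report~\eqref{eq:report} with $t\geq1$ and $n_t>m$. As $v\notin E$, the automaton rejects $w_0\,\ell\,v\,\mk2$, by Lemma~\ref{lem:test}. It then also rejects $w_0\,\ell\,v'\,\mk2$, where $v'$ is obtained from $v$ by increasing the entry $n_t$ by $Q\cdot m!$. The new entry differs from $n_t$ and is congruent to $q_t$ modulo $Q$, so it does not form a pair in $\rho$ with its predecessor $n_{t-1}$. Thus, (E4) generates $v'$. By Theorem~\ref{thm:union}, the rejected word belongs to $\lang(\beta'_N)$, which is a contradiction.
\end{proof}

\section{Conclusions and Further Directions}\label{sec:conclusions}

Over two or three letters, a pattern can keep a finite control in its variables and send every misuse of this control into a regular trap. This allows it to simulate unions, and it makes regularity and context-freeness $\Sigma^0_2$-complete. The failure of the criterion of Jain, Ong, and Stephan for these alphabets therefore cannot be repaired by any other effective criterion.

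Several questions are left unanswered. We have not tried to optimize the constant in Theorem~\ref{thm:main}, which depends on a universal machine. How many variables, and how many occurrences of terminals, are needed for undecidability? Furthermore, our selectors switch slots off by erasing them, so our results do not extend to non-erasing patterns. Is regularity decidable for non-erasing patterns over three or more letters? By Section~\ref{sec:ne}, an algorithm would also decide avoidability over these alphabets. And is context-freeness of non-erasing pattern languages decidable for any alphabet with at least two letters?

\end{document}
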